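\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
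\DeclareMathOperator{\sgn}{sgn}

\title{Sharp Dimension-Free Thresholds for Lipschitz Transport\\ to Log-Concave Targets with Mirror Symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\nu$ be a log-concave probability measure on $\R^d$ which is invariant under a finite reflection group whose mirrors meet only at the origin. Suppose that, at distance $t$ from each mirror, its density has dropped by a factor of at least $e^{\Omega(t)}$. We show that the Brenier map $T$ from the standard Gaussian to $\nu$ satisfies $\Lip(T)\le 6\int_0^\infty(1+\Omega)^{-1/2}\dd t$, and that this Keller--Osserman integral is the correct order for every finite convex $\Omega$. In particular, $\Lip(T)\le\frac{11}{10}D$ for every unconditional log-concave measure on a cube of side $D$, where the diameter bound gives order $D\sqrt d$.

For $\Omega(t)=t^2$ the integral diverges and the Brenier map need not be Lipschitz. We reach this endpoint with a different map. If $\nu$ is unconditional and its one-dimensional conditional laws are $\sigma$-subgaussian, then $\nu$ is a limit in total variation of $C\sigma$-Lipschitz images of Gaussian measures, where $C$ is universal.
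\end{abstract}

\section{Introduction}

\subsection{The problem}

A Lipschitz map which pushes a standard Gaussian measure to $\nu$ transfers a whole family of Gaussian inequalities to $\nu$ at once. For log-concave $\nu$ on $\R^d$, there are two basic dimension-free criteria for the Brenier map $T$ \cite{Brenier,McCann} to be Lipschitz. Caffarelli's theorem \cite{Caffarelli} asks for a uniformly convex potential. Gw\'o\'zd\'z's theorem \cite{Gwozdz}, which solves a problem of Kolesnikov \cite[Problem 4.3]{KolSurvey}, asks for a bounded support $K$ and gives
\begin{equation}\label{eq:diam}
\Lip(T)\le\frac{\diam(K)}{\sqrt{2\pi}}.
\end{equation}

The first criterion is stable under products, but it excludes all flat directions. The second allows flat directions, but it is not stable under products. The unit cube has diameter $\sqrt d$, while its Brenier map has Lipschitz constant $1/\sqrt{2\pi}$. One would like a criterion with both properties, expressed through one-dimensional data. Such criteria have just been found for the Poincar\'e and logarithmic Sobolev inequalities \cite{BKL,OpenAI}.

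We obtain them for Lipschitz transport when the target has reflection symmetries. The data are the one-dimensional conditional laws across the mirrors, and there are two sharp thresholds. One governs the Brenier map, and a strictly weaker one governs Lipschitz transport as such. We do not settle the general problem, in which there is no symmetry and only marginals are controlled (see Question \ref{q:general}).

\subsection{Notation}

The standard Gaussian measure on $\R^d$ is $\gamma_d$, and $\preceq$ is the order on symmetric matrices. For a unit vector $\alpha$, we put $x_\alpha:=\langle x,\alpha\rangle$ and $s_\alpha x:=x-2x_\alpha\alpha$, and we call $\alpha^\perp$ the mirror of $\alpha$. Subscripts on scalar functions are directional derivatives, and $A_{vv}:=\langle Av,v\rangle$ for a matrix $A$. The width of $K$ along $\alpha$ is $w_K(\alpha)$. The letters $c,C$ stand for positive universal constants.

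Every log-concave probability measure below is written as $\nu\propto e^{-W}\dd y$, with $W:\R^d\to(-\infty,\infty]$ convex and lower semicontinuous. A \emph{mirror system} is a finite set $\cR$ of unit vectors which spans $\R^d$ and satisfies $s_\alpha\cR=\cR$ for all $\alpha\in\cR$. A \emph{profile} is a convex function $\Omega:[0,\infty)\to[0,\infty]$ with $\Omega(0)=0$ and $\Omega\not\equiv0$. We say that $\nu$ is \emph{$\cR$-invariant with decay $\Omega$} if
\begin{equation}\label{eq:decay}
W\circ s_\alpha=W,\qquad W(y+t\alpha)\ge W(y)+\Omega(t)\qquad(\alpha\in\cR,\ y\in\alpha^\perp,\ t\ge0).
\end{equation}
Unconditional measures are the invariant measures of $\cR=\{\pm e_1,\dots,\pm e_d\}$. Finally,
\[
\kappa(\Omega):=\int_0^\infty\frac{\dd t}{\sqrt{1+\Omega(t)}}\in[0,\infty].
\]

\subsection{Main results}

The two principal results are Theorems \ref{thm:mirror} and \ref{thm:subgaussian}. Neither needs a lower bound on $\D^2W$ beyond convexity.

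\begin{theorem}[Mirror theorem]\label{thm:mirror}
Let $\cR$ be a mirror system in $\R^d$, and let $\nu$ be log-concave and $\cR$-invariant with decay $\Omega$. If $\kappa(\Omega)<\infty$, then the Brenier map $T$ from $\gamma_d$ to $\nu$ has a globally Lipschitz representative, and
\[
\Lip(T)\le6\,\kappa(\Omega).
\]
\end{theorem}

For compact targets, only the widths across the mirrors remain from \eqref{eq:diam}.

\begin{corollary}[Compact targets]\label{cor:box}
Let $\nu$ be log-concave with compact support $K$ and invariant under the reflections of a mirror system $\cR$. Then
\[
\Lip(T)\le\tfrac{11}{10}\max_{\alpha\in\cR}w_K(\alpha).
\]
In particular, $\Lip(T)\le\frac{11}{10}D$ if $\nu$ is unconditional and $K\subset[-D/2,D/2]^d$.
\end{corollary}

The vectors $(e_i-e_j)/\sqrt2$ form a mirror system in $\{\sum_iy_i=0\}$, so these results also cover exchangeable systems with a conservation law. Every permutation-invariant log-concave density on a slice $\{y\in[0,1]^n:\sum_iy_i=s\}$ has $\Lip(T)\le1.6$. The canonical ensemble $\exp(-\sum_iy_i^4-H(y))$ on $\{\sum_iy_i=s\}$ has decay $t^4/2$ for all $n$, all $s$, and every convex permutation-invariant $H$. Since source and target have the same dimension, each of these measures inherits the Gaussian isoperimetric inequality and a lower bound for every eigenvalue of its weighted Laplacian \cite{Milman}, with constants independent of $n$.

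The integral $\kappa(\Omega)$ cannot be improved, even in the plane.

\begin{theorem}[Sharpness]\label{thm:sharp}
For every finite profile $\Omega$, there is an unconditional log-concave measure on $\R^2$ with decay $\Omega$ whose Brenier map from $\gamma_2$ satisfies $\Lip(T)\ge\kappa(\Omega)/600$. If $\kappa(\Omega)=\infty$, this map is not Lipschitz.
\end{theorem}

Thus the Brenier map can fail at Gaussian decay. Our second principal result shows that this failure is specific to optimal transport.

\begin{theorem}[Subgaussian conditional laws]\label{thm:subgaussian}
Let $X$ have an unconditional log-concave law $\nu$ on $\R^d$, and assume that, almost surely,
\begin{equation}\label{eq:cond}
\E\bigl[e^{X_i^2/\sigma^2}\,\big|\,(X_j)_{j\ne i}\bigr]\le2\qquad(1\le i\le d).
\end{equation}
Then, for every $\eps>0$, there are $N\ge1$ and $F:\R^N\to\R^d$ such that
\[
\Lip(F)\le C\sigma,\qquad\|F_\#\gamma_N-\nu\|_{\mathrm{TV}}\le\eps.
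\]
The constant $C$ is universal. In particular, it depends on neither $d$ nor $\eps$.
\end{theorem}

Any dimension-free inequality which is preserved by Lipschitz maps and by limits in total variation therefore passes from the Gaussian to $\nu$. The two thresholds can now be stated together.

\begin{corollary}[The two thresholds]\label{cor:thresholds}
Let $\Omega$ be a finite profile, and let $\mathcal U(\Omega)$ be the class of all unconditional log-concave measures with decay $\Omega$, in all dimensions.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The Brenier maps from the Gaussian to the members of $\mathcal U(\Omega)$ are uniformly Lipschitz if and only if $\kappa(\Omega)<\infty$.
\item There is $L<\infty$ such that every member of $\mathcal U(\Omega)$ is a limit in total variation of $L$-Lipschitz images of standard Gaussian measures if and only if $\liminf_{t\to\infty}\Omega(t)/t^2>0$.
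\end{enumerate}
\end{corollary}

For $\Omega(t)=t^2\log^a(e+t)$ with $a\ge0$, the first condition means $a>2$, while the second always holds.

\subsection{Constants}

Let $L_*(\Omega)$ be the supremum of $\Lip(T)$ over all dimensions, all mirror systems, and all targets with decay $\Omega$. For finite profiles, we have
\[
\frac{\kappa(\Omega)}{600}\le L_*(\Omega)\le6\,\kappa(\Omega).
\]
The cube shows that the best constant in Corollary \ref{cor:box} is at least $1/\sqrt{2\pi}$. Central symmetry cannot replace the mirrors. Indeed, the uniform measure on a thin symmetric convex neighbourhood of a main diagonal of the unit cube has variance of order $d$ along that diagonal, which forces $\Lip(T)\ge c\sqrt d$.

\subsection{Related works}

\paragraph{Curvature and support.}
Bounds of order $\diam(K)$ for the heat flow and Brownian maps are due to Mikulincer and Shenfeld \cite{MSheat,MSbrown}, and \eqref{eq:diam} is their counterpart for the Brenier map. Gw\'o\'zd\'z also bounds $\Phi_{vv}$, where $T=\nabla\Phi$, by a multiple of $w_K(v)$. For a target in a cube, this controls the diagonal entries of $\D^2\Phi$, but not its operator norm. Estimates from moduli of convexity are given by Gozlan and Sylvestre \cite{GS}. Our hypothesis \eqref{eq:decay} concerns only lines orthogonal to a mirror, and $W$ may be affine on arbitrarily long segments. We borrow from \cite{Gwozdz} the use of $\Phi$ as a penalty at infinity and the scheme of inner approximation.

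\paragraph{Symmetries.}
The closest transport result is that of Kim and Milman \cite{KM}. They show that both their heat flow map and the Brenier map contract $\exp(-\sum_i\rho_i(|x_i|))\dd x$ onto its unconditional log-concave perturbations, provided $\rho_i'''\le0$. With a Gaussian source, this still requires a uniformly convex target potential. Their argument for the Brenier map first controls each coordinate by a monotonicity theorem of Caffarelli \cite{Caffarelli}, and Lemma \ref{lem:domination} is a variant of that step.

For the Poincar\'e inequality, the principle that mirrors reduce everything to conditional laws is due to Klartag \cite{Klartag}, who treated unconditional subsets of a cube, and to Barthe and Cordero-Erausquin \cite{BC} (see also \cite{BK}). Our theorems are transport versions of this principle. Kolesnikov and Milman \cite{KolMil} create curvature on the orthant by product metrics, and Lemma \ref{lem:curvature} uses a related change of variables.

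\paragraph{Functional inequalities.}
The Kannan--Lov\'asz--Simonovits conjecture was recently proved, first for unconditional measures \cite{MZ} and then in general (see \cite{BKL} and the references there). The logarithmic Sobolev inequality for subgaussian log-concave measures is proved in \cite{OpenAI}, and it applies to the measures in Theorem \ref{thm:subgaussian}. These results do not provide transport maps, and we do not use them.

\subsection{Proof strategy}

Let $\cL$ be the linearised Monge--Amp\`ere operator and $A=\D^2\Phi$. It is well known that $\cL A_{vv}\ge-1$ for unit vectors $v$ (see \cite{KolHess}). Heuristically, $A$ accumulates at unit rate along the diffusion generated by $\cL$. On the mirror of $\alpha$, however, $\alpha$ is an eigenvector of $A$, and its eigenvalue is controlled by a one-dimensional comparison. So the component along $\alpha$ accumulates only until that mirror is reached, and $\kappa(\Omega)$ bounds the expected time needed. We make this rigorous with a matrix barrier which has one scalar term for each mirror.

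For the lower bound, we use the inverse potential. In a flat direction of $W$, its second derivative satisfies $\cM u\ge u^2$ for an elliptic operator $\cM$. Barriers which blow up at the boundary, in the manner of Keller and Osserman \cite{Keller,Osserman}, then force $u$ to be small.

At Gaussian decay, every dyadic scale contributes equally to $\kappa(\Omega)$. To stop these contributions from adding up, we represent each coordinate as a maximum of auxiliary variables, one for each scale. At any given point, only one of them is visible. The joint law of the auxiliary variables is uniformly log-concave, so Caffarelli's theorem applies to it.

\subsection{Organisation}

Section \ref{sec:smooth} contains the maximum principles, and Section \ref{sec:approx} deduces Theorem \ref{thm:mirror} and Corollary \ref{cor:box}. Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}. Section \ref{sec:lift}, which proves Theorem \ref{thm:subgaussian} and Corollary \ref{cor:thresholds}, introduces the lifted measure. Open questions are collected in Section \ref{sec:open}.

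\section{Mirror barriers in the smooth setting}\label{sec:smooth}

\subsection{The smooth setting}

We use two standard results on the Brenier map $T$ from $\gamma_d$ to $\nu\propto e^{-W}\dd y$.
\begin{enumerate}[label=(\Alph*)]
\item If $W-\frac\delta2|\cdot|^2$ is convex for some $\delta>0$, with the value $+\infty$ allowed, then $\Lip(T)\le\delta^{-1/2}$ \cite{Caffarelli}, \cite[Theorem 1]{FGP}.
\item Let $Y$ be $\R^d$ or the interior of a convex body, and let $\nu$ be concentrated on $Y$, with $W$ bounded and Lipschitz on bounded subsets of $Y$. Then $T:\R^d\to Y$ is a homeomorphism \cite[Theorem 1.1]{CF}. By interior regularity for the Monge--Amp\`ere equation, it is a smooth diffeomorphism onto any open set on which $W$ is smooth.
\end{enumerate}
Throughout this section, $\cR$ is a mirror system and the following conditions hold.
\begin{enumerate}[label=(S\arabic*)]
\item The support $K$ of $\nu$ is a convex body. The density of $\nu$ on $K$ is proportional to $e^{-W}$, where $W$ is smooth near $K$ and $\D^2W\succeq\delta\Id$ for some $\delta>0$. Both $K$ and $W$ are invariant under every $s_\alpha$.
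\item There are $b\in(0,\infty]$ and a continuous nondecreasing $\omega:[0,b)\to[0,\infty)$ such that, for all $\alpha\in\cR$ and $y\in K$ with $y_\alpha\ge0$, we have $y_\alpha<b$ and $W_\alpha(y)\ge\omega(y_\alpha)$. Moreover,
\[
Z:=2\int_0^be^{-\Lambda}\dd t<\infty,\qquad\text{where }\Lambda(t):=\int_0^t\omega.
\]
\end{enumerate}
We write $T=\nabla\Phi$, $T_\alpha=\langle T,\alpha\rangle$, and $A=\D^2\Phi$. By (A) and (B), $\Phi$ is smooth, $A\succ0$, and $M:=\sup\|A\|_{\mathrm{op}}<\infty$. Uniqueness of the Brenier map gives $T\circ s_\alpha=s_\alpha\circ T$. By strict monotonicity of $T$, it follows that $T_\alpha(x)$ has the sign of $x_\alpha$. Since $\cR$ spans, $T(0)=0$ and $\nabla W(0)=0$. We normalise $\Phi(0)=0$, so that $\Phi\ge0$ and $\Phi(x)\to\infty$ as $|x|\to\infty$.

\subsection{The linearised operator}

Put $\cL f:=\tr(A^{-1}\D^2f)-\langle\nabla W(T),\nabla f\rangle$. Differentiating the equation $\log\det A=W(T)-|x|^2/2+\mathrm{const}$ once and twice, we obtain, for unit vectors $\alpha$ and $v$,
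\begin{align}
\cL T_\alpha&=-x_\alpha,\label{eq:L1}\\
\cL A_{vv}&=-1+\D^2W(T)[Av,Av]+\tr\bigl((A^{-1}\partial_vA)^2\bigr)\ge-1+\delta A_{vv}^2.\label{eq:L2}
\end{align}
Directly from the definition, we also have
\begin{equation}\label{eq:L3}
\cL x_\alpha=-W_\alpha(T),\qquad\cL\Phi=d-\langle\nabla W(T),T\rangle\le d.
\end{equation}

Let $\sigma:(-b,b)\to\R$ be the increasing map which pushes $Z^{-1}e^{-\Lambda(|t|)}\dd t$ to $\gamma_1$. It is odd, it is $C^2$ on $[0,b)$, and
\begin{equation}\label{eq:sigma}
\frac{\sigma''}{\sigma'}=\sigma\sigma'-\omega\quad\text{on }[0,b),\qquad a:=\frac1{\sigma'(0)}=\frac Z{\sqrt{2\pi}}.
\end{equation}

\begin{lemma}[Comparison across a mirror]\label{lem:domination}
For $\alpha\in\cR$, we have $\sigma(T_\alpha(x))\le x_\alpha$ whenever $x_\alpha\ge0$. Consequently, $A_{\alpha\alpha}\le a$ on $\alpha^\perp$.
\end{lemma}

\begin{proof}
The function $u:=\sigma(T_\alpha)-x_\alpha$ is bounded above on $\{x_\alpha\ge0\}$ and vanishes on the mirror. Suppose that its supremum there is $2\eta>0$. For small $\eps>0$, the function $u-\eps\Phi$ attains its maximum over this half-space at a point where $u\ge\eta$. This point is interior, so $\sigma'A\alpha-\alpha=\eps T$ there, with $\sigma'$ evaluated at $T_\alpha$. In particular, $\sigma'A_{\alpha\alpha}=1+\eps T_\alpha$. By \eqref{eq:L1}, \eqref{eq:L3}, \eqref{eq:sigma}, and (S2),
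\[
\eps d\ge\cL u=-\sigma'x_\alpha+\sigma''A_{\alpha\alpha}+W_\alpha(T)\ge\sigma'u+\eps T_\alpha\frac{\sigma''}{\sigma'}.
\]
Here $T_\alpha$ lies in a fixed compact subinterval of $[0,b)$, on which $\sigma'$ is bounded below and $\sigma''$ is bounded. Letting $\eps\downarrow0$ gives a contradiction. The last claim follows by differentiating in the direction $\alpha$ at a point of the mirror.
\end{proof}

\subsection{The matrix barrier}

The matrix $S:=\sum_{\alpha\in\cR}\alpha\otimes\alpha$ is positive definite and commutes with every $s_\alpha$. Hence $S\alpha=\alpha/c_\alpha$ for some $c_\alpha>0$. These weights are invariant under the reflections, and
\begin{equation}\label{eq:frame}
\sum_{\alpha\in\cR}c_\alpha\,\alpha\otimes\alpha=S^{-1}S=\Id.
\end{equation}

\begin{proposition}[Barrier estimate]\label{prop:barrier}
Under \textup{(S1)--(S2)},
\[
M\le\frac65\left(\frac Z{\sqrt{2\pi}}+\int_0^b\frac{\dd t}{\max\{1,\sigma(t)\}}\right).
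\]
\end{proposition}

\begin{proof}
Define two concave functions, on $[0,b)$ and $[0,\infty)$ respectively, by
\[
p(t):=\int_0^t\frac{\dd s}{\max\{1,\sigma(s)\}},\qquad\beta(t):=\frac12\int_0^t(1-s)_+^2\dd s\le\frac16.
\]
Our barrier is
\[
B(x):=\sum_{\alpha\in\cR}c_\alpha\bigl[p(|T_\alpha(x)|)+M\beta(|x_\alpha|)\bigr]\,\alpha\otimes\alpha\succeq0.
\]
It suffices to prove $A-B\preceq a\Id$. Indeed, \eqref{eq:frame} then gives $M\le a+\sup p+M/6$.

Suppose that this fails. For small $\eps>0$, the function $A_{vv}-B_{vv}-\eps\Phi$ of $x\in\R^d$ and $|v|=1$ has a maximum greater than $a$, attained at some $(\bar x,v)$. Then $v$ is an eigenvector of $(A-B)(\bar x)$ with eigenvalue greater than $a$. In particular, $A_{vv}(\bar x)>a$.

\textit{Mirrors through $\bar x$.} If $\bar x_\alpha=0$, both $A(\bar x)$ and $B(\bar x)$ commute with $s_\alpha$. So $\alpha$ is an eigenvector of their difference, and its eigenvalue is at most $a$ by Lemma \ref{lem:domination}. Therefore $v_\alpha=0$, and this $\alpha$ does not contribute to the function $B_{vv}$.

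\textit{The other mirrors.} Let $\bar x_\alpha\ne0$. The terms of $\alpha$ and $-\alpha$ coincide, so we may take $\bar x_\alpha>0$. Near $\bar x$, the absolute values can be dropped. We also replace $p$ by its tangent line at $T_\alpha(\bar x)$. This can only increase $B_{vv}$ and does not change its value at $\bar x$, so $\bar x$ remains a local maximum. Call the resulting bracket $q_\alpha$. At $\bar x$,
\[
\cL q_\alpha=-\frac{\bar x_\alpha}{\max\{1,\sigma(T_\alpha)\}}-M\beta'W_\alpha(T)+M\beta''(A^{-1})_{\alpha\alpha}
\le-\min\{\bar x_\alpha,1\}-(1-\bar x_\alpha)_+=-1.
\]
Here we used Lemma \ref{lem:domination}, $W_\alpha(T)\ge0$, and $A^{-1}\succeq M^{-1}\Id$.

\textit{Conclusion.} We apply $\cL$ at the maximum and use \eqref{eq:L2}, \eqref{eq:L3}, and \eqref{eq:frame}:
\[
0\ge-1+\delta a^2+\sum_{\alpha\in\cR}c_\alpha v_\alpha^2-\eps d=\delta a^2-\eps d.
\]
This is false for small $\eps$.
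\end{proof}

\section{Approximation and proof of the mirror theorem}\label{sec:approx}

\begin{lemma}[The one-dimensional constant]\label{lem:constant}
Let $\Omega$ be a profile with $\kappa(\Omega)<\infty$ which vanishes near zero. Put $b:=\sup\{t:\Omega(t)<\infty\}$ and $\omega(t):=\Omega(t)/t$. Then the bound in Proposition \ref{prop:barrier} is at most $6\kappa(\Omega)$. If $\Omega=0$ on $[0,b)$, it is at most $\frac{11}5b$.
\end{lemma}

\begin{proof}
Since $\omega$ is nondecreasing, $\Lambda(t)\ge\frac t2\omega(t/2)=\Omega(t/2)$. Thus $\int_0^b(1+\Lambda)^{-1/2}\le2\kappa(\Omega)$, and so $Z\le4\kappa(\Omega)$.

Let $g$ be a standard Gaussian variable. The convex function $\Lambda$ is superadditive, which gives $\mathbb P(|g|>\sigma(t))\le e^{-\Lambda(t)}$. On the other hand, Jensen's inequality yields
\[
\mathbb P(|g|>s)=e^{-s^2/2}\,\E e^{-s|g|}\ge e^{-s^2/2-0.8s}\qquad(s\ge0).
\]
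Hence $1+\Lambda\le2.3\max\{1,\sigma\}^2$. The bound is therefore at most $\frac65(4/\sqrt{2\pi}+2\sqrt{2.3})\kappa(\Omega)<6\kappa(\Omega)$. In the last case, $Z=2b$ and the integral is at most $b$, and $\frac65(2/\sqrt{2\pi}+1)<\frac{11}5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mirror} and Corollary \ref{cor:box}]
Let $K$ be the support of $\nu$. It is convex and invariant, and it contains $0$ in its interior. The convex bodies $K_n:=(1-1/n)(K\cap\{|y|\le n\})$, $n\ge2$, are invariant and exhaust the interior of $K$. Let $\eta_\eps$ be a radial mollifier supported in the ball of radius $\eps$. Choose $\eps_n,\delta_n\downarrow0$ such that
\[
W_n:=W*\eta_{\eps_n}+\frac{\delta_n}2|\cdot|^2
\]
is finite and smooth near $K_n$ and $|W_n-W|\le1/n$ on $K_n$. The measures $\nu_n\propto e^{-W_n}\mathbf 1_{K_n}\dd y$ satisfy (S1) and converge to $\nu$ in total variation.

By convexity and \eqref{eq:decay}, $W_\alpha(y)\ge\Omega(y_\alpha)/y_\alpha$ for almost every $y\in K$ with $y_\alpha>0$. Set $\Omega_n(t):=\Omega((t-\eps_n)_+)$. We claim that $(W_n)_\alpha(y)\ge\Omega_n(y_\alpha)/y_\alpha$ on $K_n\cap\{y_\alpha>0\}$. For $y_\alpha>\eps_n$, this follows from the monotonicity of $\Omega(t)/t$. For smaller $y_\alpha$, it follows from the symmetry and convexity of $W_n$. Moreover, $\Omega(y_\alpha)<\infty$ at interior points of $K$ with $y_\alpha\ge0$. So (S2) holds with the data of Lemma \ref{lem:constant} for $\Omega_n$.

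The Brenier maps $T_n$ from $\gamma_d$ to $\nu_n$ thus satisfy $T_n(0)=0$ and $\Lip(T_n)\le6\kappa(\Omega_n)=6(\kappa(\Omega)+\eps_n)$. A subsequence converges locally uniformly to the gradient of a convex function, and this gradient pushes $\gamma_d$ to $\nu$. By McCann's uniqueness theorem \cite{McCann}, it is the Brenier map. This proves the theorem.

For the corollary, put $b:=\frac12\max_\alpha w_K(\alpha)$, and take $\Omega=0$ on $[0,b]$ and $\Omega=\infty$ elsewhere. Condition \eqref{eq:decay} holds by symmetry and convexity, and we use the last statement of Lemma \ref{lem:constant}.
\end{proof}

\section{Sharpness in the plane}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\Theta(t)$ be the average of $\Omega(st)$ against a smooth probability density supported in $2\le s\le3$. Then $\Theta$ is convex, smooth on $(0,\infty)$, and $\Omega(2t)\le\Theta(t)\le\Omega(3t)$. We take
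\[
W(y):=\Theta(\max\{|y_1|,|y_2|\}),\qquad\nu:=Z_\nu^{-1}e^{-W}\dd y.
\]
The mirrors are the two diagonals. A step of length $t$ away from a diagonal raises $\max\{|y_1|,|y_2|\}$ by $t/\sqrt2$, so superadditivity of $\Theta$ gives \eqref{eq:decay}. After a rotation by $\pi/4$, the measure is unconditional with decay $\Omega$. We keep the unrotated coordinates, assume that $L:=\Lip(T)<\infty$, and prove $\kappa(\Omega)\le600L$.

By (B), the inverse $S=\nabla\Psi$ of $T$ is smooth in the cone $\{|y_1|<y_2\}$. There, $H:=\D^2\Psi\succeq L^{-1}\Id$ and $\log\det H=|S|^2/2-W+\mathrm{const}$. Put $\cM f:=\tr(H^{-1}\D^2f)-\langle S,\nabla f\rangle$ and $u:=\Psi_{11}$. Since $W$ does not depend on $y_1$ in the cone, two differentiations give
\begin{equation}\label{eq:KO}
\cM u=|He_1|^2+\tr\bigl((H^{-1}\partial_1H)^2\bigr)\ge u^2.
\end{equation}
The coordinate axes are also mirrors of $\nu$, so the component $S_i$ has the sign of $y_i$.

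\textit{The size of the drift.} Since $T(0)=0$, we have $\gamma_2(|x|\le r)\le\nu(|y|\le Lr)\le\pi L^2r^2/Z_\nu$. Letting $r\downarrow0$ gives $Z_\nu\le2\pi L^2$. Now let $0\le y_1<y_2=t$ with $t\ge3L$, and let $Q:=[y_1,y_1+t]\times[2t,3t]$. For $z\in Q$, monotonicity of $S$ gives
\[
\sqrt5\,t\,|S(z)|\ge\langle S(z),z-y\rangle\ge\langle S(y),z-y\rangle\ge tS_2(y).
\]
Hence $e^{-\Theta(3t)}\le\nu(Q)\le\gamma_2(|x|\ge S_2(y)/\sqrt5)=e^{-S_2(y)^2/10}$. By symmetry in $y_1$, we conclude that
\begin{equation}\label{eq:drift}
0\le S_2(y)\le\sqrt{10\,\Omega(9y_2)}\qquad(|y_1|<y_2,\ y_2\ge3L).
\end{equation}

\textit{The barriers.} Define
\[
p_0(t):=\bigl(1+10\,\Omega(9t)\bigr)^{-1/2},\qquad p(t):=\frac1L\int_t^{t+L}p_0,\qquad\tau(t):=\int_{10L}^tp.
\]
Then $0<p\le p_0\le1$ and $p'\ge-1/L$. We work in the rectangle $\{|y_1|<5L,\ 10L<y_2<R\}$, whose closure lies in the cone, and regard $\tau$ as a function of $y_2$. By \eqref{eq:drift}, $\cM\tau\ge-2$. Also $\langle H^{-1}\nabla\tau,\nabla\tau\rangle\le L$. So $U_0:=3/\tau+6L/\tau^2$ satisfies
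\[
\cM U_0\le\frac6{\tau^2}+\frac{30L}{\tau^3}+\frac{36L^2}{\tau^4}\le U_0^2.
\]
Next, put
\[
U_1:=\frac{6L}{(5L-y_1)^2}+\frac{6L}{(5L+y_1)^2},\qquad U_2:=\frac{6L}{(R-y_2)^2}.
\]
For $i=1,2$, we have $\langle S,\nabla U_i\rangle\ge0$, and therefore $\cM U_i\le LU_i''\le U_i^2$. The sum $U:=U_0+U_1+U_2$ satisfies $\cM U\le U^2$ and tends to $\infty$ at the boundary of the rectangle. At a positive maximum of $u-U$, \eqref{eq:KO} would give $u^2\le\cM u\le\cM U\le U^2$, which is impossible. Thus $u\le U$.

\textit{Conclusion.} We evaluate at $(0,t)$ and let $R\to\infty$:
\[
\frac1L\le\frac{12}{25L}+\frac3{\tau(t)}+\frac{6L}{\tau(t)^2}\qquad(t>10L).
\]
This forces $\tau(t)<8L$ for all $t>10L$. Since $p(t)\ge p_0(t+L)$, we obtain $\int_0^\infty p_0\le11L+8L$. Finally, $\int_0^\infty p_0\ge\kappa(\Omega)/(9\sqrt{10})$, and $171\sqrt{10}<600$.
\end{proof}

\section{The subgaussian threshold}\label{sec:lift}

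We need one more published result.
\begin{enumerate}[label=(\Alph*),start=3]
\item If $\nu$ is an absolutely continuous log-concave probability measure on $\R^d$, then some $1$-Lipschitz map pushes $\nu*\gamma_d$ to $\nu$ (Klartag and Putterman \cite[Theorem 1.2]{KP}).
\end{enumerate}

\subsection{Curvature after a change of variables}

For $\lambda>0$, let $h(t):=\lambda t\sqrt{1+t^2}$. We apply $h$ to vectors coordinate by coordinate.

\begin{lemma}[Growing curvature]\label{lem:curvature}
For every $\Gamma>0$, there are $\lambda,\delta>0$, depending only on $\Gamma$, with the following property. If $\nu$ is unconditional and log-concave and satisfies \eqref{eq:cond} with $\sigma=\delta$, then $\nu*\gamma_d$ is the image under $h$ of a measure $e^{-U}\dd t$, where $U$ is smooth and unconditional and
\[
\D^2U(t)\succeq\Gamma\diag(1+t_i^2).
\]
\end{lemma}

\begin{proof}
Choose $\lambda$ with $\lambda^2/20-5=\Gamma$, and then $\delta\le1/6$ so small that
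\begin{equation}\label{eq:delta}
(2\delta^2+2\delta^4\lambda^2)(1+8\lambda^2)\le\tfrac14.
\end{equation}
Write $\nu*\gamma_d=e^{-V}\dd y$. Let $\E_y$ refer to the law $\nu_y\propto e^{\langle y,x\rangle-|x|^2/2}\nu(\mathrm dx)$ of $X$. Then
\[
\nabla V(y)=y-\E_yX,\qquad\D^2V(y)=\Id-\Cov_y(X).
\]
The Brascamp--Lieb inequality \cite{BL} gives $\Var_yf\le\E_y|\nabla f|^2$. In particular, $\D^2V\succeq0$.

\textit{Second moments.} Under $\nu_y$, the conditional law of $X_i$ given the other coordinates is proportional to $e^{y_ix}\mu(\mathrm dx)$. Here $\mu$ is the corresponding conditional law under $\nu$, multiplied by $e^{-x^2/2}$ and normalised. Reweighting by a decreasing function of $|x|$ preserves $\int e^{x^2/\delta^2}\dd\mu\le2$. Since $\mu$ is even, $\int e^{y_ix}\dd\mu\ge1$. The inequality $y_ix\le x^2/(2\delta^2)+\delta^2y_i^2/2$ now gives $\E_ye^{X_i^2/(2\delta^2)}\le2e^{\delta^2y_i^2/2}$. By Jensen's inequality,
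\begin{equation}\label{eq:mi}
m_i:=\E_yX_i^2\le2\delta^2+\delta^4y_i^2.
\end{equation}

\textit{The gradient.} Under $\nu_y$, the signs of the $X_i$ are independent given $(|X_j|)_j$, and the conditional mean of $X_i$ is $X_i\tanh(y_iX_i)$. Thus $|\E_yX_i|\le\min\{|y_i|m_i,\sqrt{m_i}\}$. We use the first bound for $|y_i|\le1$ and the second for $|y_i|\ge1$. By \eqref{eq:mi}, both give $|\E_yX_i|\le|y_i|/2$, so
\begin{equation}\label{eq:slope}
y_i\,\partial_iV(y)\ge y_i^2/2.
\end{equation}

\textit{The Hessian.} The derivative of $x\tanh(y_ix)$ is at most $2|y_ix|$ in absolute value. We condition on $(|X_j|)_j$ and apply the Brascamp--Lieb inequality to the conditional mean:
\[
\Var_y\langle v,X\rangle\le\sum_iv_i^2m_i+\Var_y\Bigl(\sum_iv_iX_i\tanh(y_iX_i)\Bigr)\le\sum_iv_i^2m_i(1+4y_i^2).
\]
Let $P$ be the projection onto the coordinates with $|y_i|\le\sqrt2\lambda$. By \eqref{eq:mi} and \eqref{eq:delta}, $\Var_y\langle Pv,X\rangle\le\frac14|Pv|^2$. Together with $\Cov_y(X)\preceq\Id$, this gives $\Cov_y(X)\preceq\frac12P+2(\Id-P)$. Therefore
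\begin{equation}\label{eq:hessV}
\D^2V\succeq\tfrac1{10}\D^2V\succeq\tfrac1{20}P-\tfrac1{10}(\Id-P).
\end{equation}

\textit{The change of variables.} We have $U=V\circ h-\sum_i\log h'(t_i)$, and direct calculation shows that
\[
hh''\ge2\lambda^2t^2,\qquad\lambda^2(1+t^2)\le h'^2\le\lambda^2(1+4t^2),\qquad(\log h')''\le5.
\]
By \eqref{eq:slope} and \eqref{eq:hessV}, $\D^2(V\circ h)$ dominates a diagonal matrix. If $|t_i|\le1$, that is, $|y_i|\le\sqrt2\lambda$, its $i$th entry is at least $h'^2/20$. Otherwise, it is at least $\frac12hh''-\frac1{10}h'^2\ge\lambda^2t_i^2/2$. In both cases, the entry is at least $\lambda^2(1+t_i^2)/20$, which proves the lemma.
\end{proof}

\subsection{One variable for each scale}

Caffarelli's theorem uses only the infimum of the curvature in Lemma \ref{lem:curvature}, and $h$ is not Lipschitz. The next lemma allows us to use the growth of the curvature to compensate for $h'$.

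\begin{lemma}[Multiscale lift]\label{lem:lift}
There is a universal constant $\Gamma$ with the following property. For every $m\ge1$, there are an open convex set $\mathcal Z\subset\R^{m+1}$, a probability measure $\pi\propto e^{-G}\dd\zeta$ on $\mathcal Z$, and a locally Lipschitz function $\tau:\mathcal Z\to\R$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G-|\cdot|^2/49$ is convex;
\item $|\tau|$ is convex, and $(1+|\tau|)|\nabla\tau|\le2$ almost everywhere;
\item $\tau_\#\pi$ has an even density $e^{-\psi}$, where $\psi$ is $C^2$ and $\psi''(t)\le\Gamma(1+t^2)$ for $|t|<2^{m-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Construction.} Let $a_k:=2^k$, and let $v(s):=s^2/(49-s^2)$ for $|s|<7$. Then $2/49\le v''\le C(1+v)^3$. Define smooth probability densities on $\R$ by
\[
\rho_0(n)\propto e^{-v(7n)}\mathbf 1_{|n|<1},\qquad\rho_k(n)\propto e^{-a_k^4v(n/a_k)}\mathbf 1_{|n|<7a_k}\quad(k\ge1).
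\]
For $k\ge1$, the normalising integral lies between $c/a_k$ and $14a_k$. Fix a smooth even log-concave function $\chi$ which equals $1$ on $[-\frac92,\frac92]$ and is positive exactly on $(-5,5)$. Let $(n_0,\dots,n_m)$ have density proportional to
\[
\rho_0(n_0)\prod_{k=1}^m\rho_k(n_k)\,\chi(n_k/a_k-4n_0).
\]
Let $\pi$ be the law of $\zeta:=(a_kn_k)_{k=0}^m$, and let $\mathcal Z$ be the set where its density is positive. Property (i) follows from $v''\ge2/49$. We define
\[
\tau:=\sgn(n_0)\max\{|n_0|,\ |n_1|-6a_1,\ \dots,\ |n_m|-6a_m\}.
\]
The factors $\chi$ serve to make this function continuous. On $\mathcal Z$, they force $|n_k|-6a_k<a_k(4|n_0|-1)$, so $\tau=n_0$ when $|n_0|\le1/4$. Hence $\tau$ is locally Lipschitz, and $|\tau|$ is a maximum of convex functions. Where the maximum is attained only at the index $k$, we have $|\tau|<a_k$ and $|\nabla_\zeta\tau|=1/a_k$. This proves (ii).

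\textit{The density of $\tau$.} The density is even, because $\pi$ is even and $\tau$ is odd. For $0\le s\le1$ and $t\ge0$, put
\[
P_j(s,t):=\int_{|n|\le6a_j+t}\rho_j(n)\,\chi(n/a_j-4s)\dd n.
\]
We split according to the index which attains the maximum. Up to a constant factor, the density of $\tau$ at $t>0$ is $f=\sum_{k=0}^mg_k$, where
\begin{align*}
g_0(t)&=\rho_0(t)I_0(t),&I_0(t)&=\prod_{j\ge1}P_j(t,t),\\
g_k(t)&=\rho_k(6a_k+t)I_k(t),&I_k(t)&=\int_0^t\rho_0(s)\,\chi(6+t/a_k-4s)\prod_{j\ge1,\,j\ne k}P_j(s,t)\dd s.
\end{align*}
Each $g_k$ is smooth on $(0,\infty)$ and vanishes for $t\ge a_k$. For $|t|<1/4$, the density of $\tau$ is that of $n_0$, so it is also smooth at zero.

On $\{|n|\ge a_j/2\}$, the function $\rho_j$ and its first two derivatives are bounded by $Ce^{-ca_j^4}$. On $\{|n|\le a_j/2\}$, the factor $\chi$ in $P_j$ equals $1$. It follows that every product of distinct $P_j$ lies between $c$ and $1$, and that its derivatives of order at most two are bounded by $C$. Consequently, $I_k$, $I_k'$, and $I_k''$ are bounded by $C$ for $0<t<a_k$. Moreover, $I_0\ge c$ on $(0,1)$. For $k\ge1$, we have $I_k\ge c$ on $[3/4,a_k)$, because the factor $\chi$ in $I_k$ equals $1$ when $2/3\le s\le3/4$.

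For $0<t\le3/4$, these bounds give $f\ge g_0\ge c$ and $|f'|+|f''|\le C$. Hence $\psi''\le C$ there.

\textit{Large values.} Let $3/4\le t<2^{m-1}$. Only the indices with $a_k>t$ matter. For these, put $v_0:=v(7t)$ and $v_k:=v(6+t/a_k)$ for $k\ge1$. All these numbers are at least $1$, and
\[
g_k\le Ca_ke^{-a_k^4v_k},\qquad(-\log g_k)''\le Ca_k^2v_k^3.
\]
The index with $2t\le a_k<4t$ has $v_k\le v(13/2)$, so $f(t)\ge e^{-C_0t^4}$ for a universal $C_0$. With the weights $w_k:=g_k/f$, the Cauchy--Schwarz inequality gives
\[
\psi''=\sum_kw_k(-\log g_k)''-\sum_kw_k\bigl((\log g_k)'\bigr)^2+\Bigl(\sum_kw_k(\log g_k)'\Bigr)^2\le C\sum_kw_ka_k^2v_k^3.
\]
If $a_k^4v_k\le2C_0t^4$, then $a_k\le Ct$, and $v_k\le2C_0$ because $a_k>t$. These indices contribute at most $Ct^2$. Every other index has $w_k\le Ca_ke^{-a_k^4v_k/2}$. Together they contribute at most
\[
C\sum_ka_k^3v_k^3e^{-a_k^4v_k/2}\le C\sum_ke^{-a_k^4/4}\le C.
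\]
None of the constants depends on $m$, and (iii) follows.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:subgaussian} and Corollary \ref{cor:thresholds}}

\begin{proof}[Proof of Theorem \ref{thm:subgaussian}]
Take $\Gamma$ from Lemma \ref{lem:lift}, and then $\lambda$, $\delta$, and $h$ from Lemma \ref{lem:curvature}. All of these are universal. By scaling, we may assume that $\sigma=\delta$. Let $U$ be the potential from Lemma \ref{lem:curvature}, fix $m\ge1$, and put $R:=2^{m-1}$. The function
\[
\widetilde U(t):=U(t)-\sum_{i=1}^d\psi(t_i),\qquad t\in(-R,R)^d,
\]
is convex and unconditional, so it is nondecreasing in each $|t_i|$. Since $|\tau|$ is convex, the set $\mathcal Z_R:=\{\zeta\in\mathcal Z:|\tau(\zeta)|<R\}$ is convex, and $\widetilde U(\tau(\zeta_1),\dots,\tau(\zeta_d))$ is a convex function on $\mathcal Z_R^d$. Consider the probability measure on $\mathcal Z_R^d$ given by
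\[
\widetilde\nu\propto e^{-\widetilde U(\tau(\zeta_1),\dots,\tau(\zeta_d))}\,\pi(\mathrm d\zeta_1)\cdots\pi(\mathrm d\zeta_d).
\]
By Lemma \ref{lem:lift}(i) and (A), it is a $5$-Lipschitz image of $\gamma_N$, where $N=d(m+1)$.

Under $\widetilde\nu$, the vector $(\tau(\zeta_i))_i$ has density proportional to $e^{-\widetilde U}\prod_ie^{-\psi(t_i)}=e^{-U}$ on $(-R,R)^d$. So $(h(\tau(\zeta_i)))_i$ has the law $\nu*\gamma_d$ conditioned on the cube $(-h(R),h(R))^d$. Since $h'(t)\le2\lambda(1+|t|)$, Lemma \ref{lem:lift}(ii) shows that $h\circ\tau$ is $4\lambda$-Lipschitz on the convex set $\mathcal Z$, and it extends to the closure. The $d$ blocks are orthogonal, so the map $(\zeta_i)_i\mapsto(h(\tau(\zeta_i)))_i$ is also $4\lambda$-Lipschitz.

Finally, we compose with the contraction from (C). The resulting map $F$ is $20\lambda$-Lipschitz. The total variation distance from $F_\#\gamma_N$ to $\nu$ is at most the $(\nu*\gamma_d)$-measure of the complement of the cube, and this tends to zero as $m\to\infty$.
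\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:thresholds}]
Part (i) combines Theorems \ref{thm:mirror} and \ref{thm:sharp}.

For (ii), suppose that the lower limit is positive, and choose $r>0$ with $\Omega(t)\ge t^2/r^2$ for $t\ge r$. A one-dimensional conditional law of $\nu\in\mathcal U(\Omega)$ has an even convex potential $w$, and $w(t+s)-w(s)\ge w(t)-w(0)\ge\Omega(t)$ for $s,t\ge0$. It therefore gives mass at most $e^{-\Omega(t)}$ to $\{|x|>t\}$. Integration yields \eqref{eq:cond} with $\sigma=2r$, and Theorem \ref{thm:subgaussian} applies.

Conversely, $\nu\propto e^{-\Omega(|t|)}\dd t$ belongs to $\mathcal U(\Omega)$. By Gaussian concentration, every $L$-Lipschitz image $\mu$ of a standard Gaussian measure satisfies $\mu((-\infty,0])\,\mu([t,\infty))\le e^{-t^2/(4L^2)}$ for $t>0$. This inequality passes to $\nu$. Since $\nu([t,2t])$ is at least a constant multiple of $te^{-\Omega(2t)}$, the lower limit is positive.
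\end{proof}

\section{Limitations and open questions}\label{sec:open}

Theorem \ref{thm:subgaussian} uses the symmetry and the conditional form of \eqref{eq:cond} to obtain the pointwise bounds \eqref{eq:slope} and \eqref{eq:hessV}. If only the marginals are subgaussian, a coordinate can become wide when the others take atypical values, and then \eqref{eq:slope} fails. Our method does not cover this case.

\begin{question}\label{q:general}
Let $X$ be log-concave, and assume that $\E e^{\langle X,\theta\rangle^2}\le2$ for every unit vector $\theta$. Is the law of $X$ a $C$-Lipschitz image of a standard Gaussian measure, or a limit of such images, with a universal $C$?
\end{question}

By Theorem \ref{thm:sharp} with $\Omega(t)=t^2$, a positive answer cannot come from the Brenier map to the law of $X$.

\begin{question}
Can one take $\eps=0$ and $N=d$ in Theorem \ref{thm:subgaussian}? What is the best constant in Corollary \ref{cor:box}?
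\end{question}

\end{document}
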